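\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\infty}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of well-posedness for transport equations and flows
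with expansive one-sided Lipschitz velocity fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lions and Seeger on
one-sided Lipschitz velocity fields in the expansive regime. The forward flow
exists, is unique from almost every point, and is stable; it solves the
transport and continuity equations in all Lebesgue spaces; and nonnegative
solutions of the continuity equation are unique. The proof rests on one
geometric observation: if a homeomorphism has a Lipschitz inverse, then the
diameter of the image of a ball is controlled by the volume of the image of the
doubled ball. We use neither the area formula for Lipschitz maps, nor the
superposition principle, nor the theory of renormalized solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $T>0$ and let $b:[0,T]\times\RR^d\to\RR^d$ be a Borel vector field. We
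consider the terminal value problem for the transport equation
\begin{equation}\label{TE}
  \del_t u+b\cdot\nabla u=0\quad\text{in }(0,T)\times\RR^d,\qquad u(T,\cdot)=u_T,
\end{equation}
the initial value problem for the continuity equation
\begin{equation}\label{CE}
  \del_t f+\div(bf)=0\quad\text{in }(0,T)\times\RR^d,\qquad f(0,\cdot)=f_0,
\end{equation}
and the forward flow
\begin{equation}\label{ODE}
  X_{t,s}(x)=x+\int_s^t b(r,X_{r,s}(x))\,dr,\qquad 0\le s\le t\le T.
\end{equation}
Our only assumption is that, for some nonnegative $C_0,C_1\in L^1([0,T])$ and all
$t,x,y$,
\begin{equation}\label{H}
  |b(t,x)|\le C_0(t)(1+|x|)\quad\text{and}\quad
  (b(t,x)-b(t,y))\cdot(x-y)\ge-C_1(t)|x-y|^2.
\end{equation}

Under \eqref{H}, trajectories are unique backward in time, but they may branch
forward in time. For $b(x)=\sgn x$ on $\RR$, infinitely many Filippov
trajectories leave the origin, and $f(t,x)=\sgn x\,\ind_{\{|x|\le t\}}$ solves
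\eqref{CE} with $f_0=0$. As this example shows, $\div b$ can have a singular
part, which puts the problem outside the theories of DiPerna and Lions \cite{DL}
and Ambrosio \cite{A}.

The backward flow goes back to Filippov \cite{F}. Bouchut, James, and Mancini
\cite{BJM} used its Jacobian to select a stable, or reversible, solution of
\eqref{CE}, and solved \eqref{TE} by duality. Cardaliaguet and Souganidis
\cite[Appendix A]{CS} proved that forward trajectories are unique from almost
every point, and that nonnegative solutions of \eqref{CE} are unique. Lions and
Seeger \cite{LS} then obtained the full well-posedness and stability theory for
\eqref{TE}--\eqref{ODE} in Lebesgue spaces. More recently, Ambrosio, Bianchini,
Renzi, and Vitillaro \cite{ABRV} have studied bounded nonnegative solutions for
more general $BV$ fields with singular divergence, by means of Lagrangian
representations. Our purpose is to prove the theorem of \cite{LS} by elementary
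means.

\subsection{Main results}

The well-posedness theorem for the expansive regime is spread over several
statements in \cite{LS}.\footnote{All numbers and comments refer to the June 2023
arXiv version. There, $X_{t,s}$ and $Y_{s,t}$ are written $\phi_{t,s}$ and
$\phi_{s,t}$.} We describe it here and give the precise statements in the body
of the paper.

\subsubsection{The flow}

In Section \ref{sec:flow} we construct the Lipschitz backward flow $Y_{s,t}$ and
show that almost every point has exactly one preimage, $X_{t,s}(x)$. Theorem
\ref{T:flow} states that $X$ is the unique solution of \eqref{ODE} for almost
every $x$. It has bounded compression and the flow property, is $BV$ and
continuous almost everywhere, and is strongly stable. This recovers
\cite[Proposition 2.2 and Theorems 4.6--4.9, 4.12]{LS}.

\subsubsection{The two equations}

In Section \ref{sec:PDE} we show that, for data in $L^p_\loc$ with
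$1\le p\le\oo$,
\[
  f(t)=(X_{t,0})_\#f_0=(f_0\circ Y_{0,t})\det\nabla Y_{0,t}
  \qquad\text{and}\qquad u(t)=u_T\circ X_{T,t}
\]
are the stable solutions of \eqref{CE} and \eqref{TE} (Theorems \ref{T:CE} and
\ref{T:TE}). Every nonnegative solution of \eqref{CE} is of this form, and a
signed solution $f$ is of this form exactly when $|f|$ is also a solution
(Theorem \ref{T:unique}). This recovers \cite[Theorems 4.1, 4.4, 4.5, 4.7, 4.11
and Corollaries 4.1--4.3]{LS}.

The stability statements are slightly stronger than in \cite{LS}. The
approximating fields need not be Lipschitz, and the flows converge pointwise
outside a null set that does not depend on the approximation.

\subsubsection{Comparison with earlier proofs}

The shortest earlier argument we know is that of \cite{CS}, which gives the
uniqueness statements. It takes the backward flow from Filippov's theory, proves
that its fibers are connected, shows by the area formula that almost every fiber
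is countable, and passes to \eqref{CE} by the superposition principle. The full
theorem is reached in \cite{LS} through several further steps: estimates on the
Jacobian, a $BV$ estimate from a transport equation in $2d$ variables,
compactness, duality, renormalization, and $\sup$- and $\inf$-convolutions.

Here, one application of Fubini's theorem (Lemma \ref{L:tube}) replaces the
analysis of the fibers. Pointwise stability of the forward flow follows at once,
and it takes the place of compactness, duality, and renormalization. A single
test function replaces the superposition principle. Beyond basic real analysis
and flows of smooth fields, we quote only the weak continuity of determinants,
and only to identify a density as $\det\nabla Y$.

Several of the ideas have precedents. The plan of inverting the backward flow is
that of \cite{CS,LS}. Lemma \ref{L:tube} is an easy Lipschitz case of the diameter
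estimates used to prove that the inverse of a Sobolev or $BV$ homeomorphism is
$BV$ \cite{HKO,CHM}, and the cofactor computation in Theorem \ref{T:flow}(e) is
standard in that subject. Stability estimates for the backward flow in the
spirit of Lemma \ref{L:compare} are due to Bianchini and Gloyer \cite{BG}. The
identity \eqref{pushback}, for locally bounded solutions, is in
\cite[Section 3]{BJM}.

\subsection{Further remarks}

The viscosity theory for the compressive regime and the second-order equations
are separate parts of \cite{LS}, which we do not revisit. The result there on
SDEs with additive noise follows directly from Theorem \ref{T:flow}. Two
auxiliary statements, \cite[Theorems 4.2 and 4.10]{LS}, are not reproved because
they fail as stated. These last two points are explained in subsection
\ref{ss:remarks}.

\subsection{Notation}

We fix $C_0$ and $C_1$ and denote by $\BB$ the set of Borel fields satisfying
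\eqref{H}. Balls $B_r(x)$ are open, $B_r=B_r(0)$, and $\omega_k$ is the volume of
the unit ball of $\RR^k$, with $\omega_0=1$. We set\footnote{The radius $R'$
replaces the radius $R+C$ in the local estimates of \cite{LS}. This is necessary
for fields of linear growth, such as $b(x)=x$.}
\[
  L_{s,t}=\exp\int_s^tC_1,\qquad L=L_{0,T},\qquad
  R'=(1+R)\exp\int_0^TC_0,\qquad \norm{b}_R=\int_0^T\!\!\int_{B_R}|b|.
\]
We write $b^n\to b$ if $b^n,b\in\BB$ and $\norm{b^n-b}_R\to0$ for every $R$. By
dominated convergence, this holds whenever fields in $\BB$ converge almost
everywhere. Objects associated with $b^n$ carry the superscript $n$. The exponent
conjugate to $p$ is $p'$.

\section{The ODE flow}\label{sec:flow}

A \emph{trajectory} of $b\in\BB$ is an absolutely continuous curve $\gamma$ such
that, for a.e.\ $t$,
\[
  \dot\gamma(t)\in\bigcap_{r>0}\overline{\operatorname{conv}}\;
  b\big(t,B_r(\gamma(t))\big).
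\]
This includes the Filippov solutions and the solutions of
$\dot\gamma=b(t,\gamma)$. Taking convex combinations and limits in \eqref{H}
gives, for a.e.\ $t$ and all $z\in\RR^d$,
\begin{equation}\label{traj}
  |\dot\gamma|\le C_0(t)(1+|\gamma|)\quad\text{and}\quad
  (\dot\gamma-b(t,z))\cdot(\gamma-z)\ge-C_1(t)|\gamma-z|^2.
\end{equation}
By Gr\"onwall's inequality, the values of $1+|\gamma|$ at two times differ by a
factor of at most $\exp\int_0^TC_0$. In particular, a trajectory that meets $B_R$
stays in $B_{R'-1}$.

Let $\rho_\eps\ge0$ be a standard mollifier supported in $B_\eps$, and set
$b^\eps(t,\cdot)=(1+\eps)^{-1}\,b(t,\cdot)*\rho_\eps$. Then $b^\eps\in\BB$ and
$b^\eps\to b$ a.e. The field $b^\eps$ is smooth in $x$, with derivatives bounded
locally by multiples of $C_0(t)$. It therefore has a classical flow of
orientation-preserving diffeomorphisms $X^\eps_{t,s}$, $s\le t$, whose inverses
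we denote by $Y^\eps_{s,t}$.

\subsection{The backward flow}

Everything we need about the backward flow comes from one estimate.

\begin{lemma}\label{L:compare}
Let $b,c\in\BB$, and let $\gamma$ and $\eta$ be trajectories on $[s,t]$ of $b$ and
$c$ respectively, each of which meets $B_R$. Then, for all $r\in(0,1]$,
\[
  |\gamma(s)-\eta(s)|^2\le L_{s,t}^2\,|\gamma(t)-\eta(t)|^2
  +C\left(r+r^{-d}\norm{b-c}_{R'}\right),
\]
where $C$ depends only on $d$, $R$, $C_0$, and $C_1$.
\end{lemma}

\begin{proof}
At a time $\tau\in(s,t)$, set $h=\frac12(\gamma-\eta)$ and
$z=\frac12(\gamma+\eta)+\zeta$, where $\zeta\in B_r$. Then $z\in B_{R'}$, and
\eqref{traj} gives
\[
  (\dot\gamma-b(\tau,z))\cdot(h-\zeta)\ge-C_1|h-\zeta|^2,\qquad
  (\dot\eta-c(\tau,z))\cdot(-h-\zeta)\ge-C_1|h+\zeta|^2.
\]
Adding these inequalities, we obtain
\[
  \frac{d}{d\tau}|h|^2+2C_1|h|^2\ge-R'\,|b-c|(\tau,z)-4(1+R')C_0\,r-2C_1r^2.
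\]
Average over $\zeta\in B_r$, multiply by $L_{s,\tau}^2$, and integrate over
$\tau\in[s,t]$.
\end{proof}

\begin{proposition}\label{P:backward}
As $\eps\to0$, $Y^\eps_{s,t}(y)$ converges, locally uniformly in $(s,t,y)$, to a
continuous map $Y_{s,t}(y)$ with the following properties.
\begin{enumerate}[(a)]
\item $Y_{s,t}$ is $L_{s,t}$-Lipschitz and onto, $Y_{t,t}=\Id$, and
$Y_{r,s}\circ Y_{s,t}=Y_{r,t}$. If one of $y$ and $Y_{s,t}(y)$ lies in $B_R$, then
the other lies in $B_{R'}$.
\item Every trajectory $\gamma$ of $b$ on $[s,t]$ satisfies
$Y_{s,t}(\gamma(t))=\gamma(s)$.
\item If $b^n\to b$, then $Y^n\to Y$ locally uniformly in $(s,t,y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{L:compare}, two trajectories with the same endpoint in $B_R$ are
uniformly close as soon as their fields are close in $\norm{\cdot}_{R'}$. Applied
to $b^\eps$ and $b^{\eps'}$, this shows that $Y^\eps$ is locally uniformly Cauchy.
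Applied to $b$ and $b^\eps$, it gives (b). Applied to $b^\eps$ and $(b^n)^\eps$, it
gives (c), after letting $\eps\to0$.

The lemma with both fields equal to $b^\eps$, and $r\to0$, shows that
$Y^\eps_{s,t}$ is $L_{s,t}$-Lipschitz. This bound, the flow identities, and the
Gr\"onwall bound all pass to the limit. Finally, for each $x$, the points
$X^\eps_{t,s}(x)$ are bounded, and $Y_{s,t}$ maps any of their limit points to $x$.
\end{proof}

By (b), $Y$ coincides with Filippov's backward flow. If $b$ is smooth or
Lipschitz in $x$, it is the classical one.

\subsection{Inverting the backward flow}

The next lemma is the key step.

\begin{lemma}\label{L:tube}
Let $\Phi$ be a homeomorphism of $\RR^d$ whose inverse is $L$-Lipschitz. Then, for
all $R,\delta>0$,
\[
  \int_{B_R}\diam\Phi(B_\delta(x))\,dx
  \le\frac{2^d\omega_d}{\omega_{d-1}}\,L^{d-1}\,\delta\,|\Phi(B_{R+2\delta})|.
\]
\end{lemma}

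\begin{proof}
Let $y,y'$ be two points of the connected set $E=\Phi(B_\delta(x))$. Every
hyperplane orthogonal to $y-y'$ that separates them meets $E$. Since $\Phi^{-1}$ is
$L$-Lipschitz, $\Phi(B_{2\delta}(x))$ contains the $\delta/L$-neighborhood of $E$,
and so it contains a $(d-1)$-dimensional disc of radius $\delta/L$ in each of these
hyperplanes. By Fubini's theorem,
\[
  \omega_{d-1}(\delta/L)^{d-1}\diam E\le|\Phi(B_{2\delta}(x))|
  =\big|\{z:|\Phi^{-1}(z)-x|<2\delta\}\big|.
\]
The integral of the right-hand side over $x\in B_R$ is at most
$\omega_d(2\delta)^d|\Phi(B_{R+2\delta})|$.
\end{proof}

\begin{proposition}\label{P:invert}
For each $s\in[0,T]$, there is a Borel set $G_s\subset\RR^d$ of full measure such
that $Y_{s,t}^{-1}(\{x\})$ is a single point for all $x\in G_s$ and $t\in[s,T]$.
\end{proposition}

\begin{proof}
Set $D(x)=\diam Y_{s,T}^{-1}(\{x\})$ and $G_s=\{D=0\}$. Since $Y_{s,T}$ is continuous
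and proper, $D$ is upper semicontinuous, and so $G_s$ is Borel.

Fix $\delta\in(0,1)$. If $Y_{s,T}(y)=x$, then, for small $\eps$, we have
$Y^\eps_{s,T}(y)\in B_\delta(x)$, that is, $y\in X^\eps_{T,s}(B_\delta(x))$. Hence
\[
  D(x)\le\liminf_{\eps\to0}\,\diam X^\eps_{T,s}(B_\delta(x)).
\]
The sets $X^\eps_{T,s}(B_{R+2})$ lie in a fixed ball. Fatou's lemma and Lemma
\ref{L:tube} thus give $\int_{B_R}D\le C\delta$, with $C$ independent of $\delta$.
Therefore $D=0$ a.e.

Finally, $Y_{s,T}=Y_{s,t}\circ Y_{t,T}$ and $Y_{t,T}$ is onto, so
$Y_{s,t}^{-1}(\{x\})$ is the image under $Y_{t,T}$ of $Y_{s,T}^{-1}(\{x\})$.
\end{proof}

\subsection{The forward flow}

For $s\le t$ and $x\in\RR^d$, let $X_{t,s}(x)$ be any point of
$Y_{s,t}^{-1}(\{x\})$. The choice is forced when $x\in G_s$. By construction,
\begin{equation}\label{rightinv}
  Y_{s,t}\circ X_{t,s}=\Id,\qquad X_{t,s}(B_R)\subset B_{R'},
  \qquad\text{and}\qquad X_{t,s}^{-1}(B_R)\subset B_{R'}.
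\end{equation}

\begin{theorem}\label{T:flow}
Let $b\in\BB$, and let $b^n\to b$.
\begin{enumerate}[(a)]
\item If $x\in G_s$, $s_n\le t_n$, and $(s_n,t_n,x_n)\to(s,t,x)$, then
$X^n_{t_n,s_n}(x_n)\to X_{t,s}(x)$. In particular, $X$ is continuous at $(s,t,x)$.

\item For $r\le s\le t$, $X_{t,r}=X_{t,s}\circ X_{s,r}$ on $G_r$. For measurable
$A\subset\RR^d$, $1\le p\le\oo$, and $g\in L^p_\loc$,
\[
  |X_{t,s}^{-1}(A)|\le L_{s,t}^d|A|\qquad\text{and}\qquad
  \norm{g\circ X_{t,s}}_{L^p(B_R)}\le L^{d/p}\norm{g}_{L^p(B_{R'})}.
\]

\item If $1\le p<\oo$ and $g\in L^p_\loc$, then $(s,t)\mapsto g\circ X_{t,s}$ is
continuous into $L^p_\loc$, and $g\circ X^n_{t,s}\to g\circ X_{t,s}$ in $L^p_\loc$,
uniformly in $(s,t)$.

\item For every $s$ and a.e.\ $x$, the curve $t\mapsto X_{t,s}(x)$ solves \eqref{ODE}
on $[s,T]$, and it is the only trajectory that starts from $x$ at time $s$.
Moreover, $X^n_{\cdot,s}\to X_{\cdot,s}$ in $L^p(B_R,W^{1,1}([s,T]))$ for all $R>0$
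and $1\le p<\oo$.

\item If $g\in BV_\loc$, then
$|\nabla(g\circ X_{t,s})|(B_R)\le L^{d-1}|\nabla g|(B_{R'})$.
\end{enumerate}
In particular, \emph{(c)} and \emph{(e)} apply to the coordinates of $X_{t,s}$ itself.
\end{theorem}

\begin{proof}
(a) The points $y_n=X^n_{t_n,s_n}(x_n)$ are bounded and satisfy
$Y^n_{s_n,t_n}(y_n)=x_n$. By Proposition \ref{P:backward}(c), each limit point $y$
satisfies $Y_{s,t}(y)=x$, and so $y=X_{t,s}(x)$. Continuity is the case
$b^n\equiv b$. It also shows that $X_{t,s}(x)$ is Lebesgue measurable, both in $x$
and in $(t,x)$.

(b) The map $X_{t,s}\circ X_{s,r}$ is a right inverse of $Y_{r,t}$, so it equals
$X_{t,r}$ on $G_r$. By \eqref{rightinv}, $X_{t,s}^{-1}(A)\subset Y_{s,t}(A)$, and the
latter set has measure at most $L_{s,t}^d|A|$. The $L^p$ bound follows.

(c) Let $(s_n,t_n)\to(s,t)$. If $g\in C_c$, then
$g\circ X^n_{t_n,s_n}\to g\circ X_{t,s}$ in $L^p_\loc$, by (a) and dominated
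convergence. The bound in (b) is the same for all fields in $\BB$, so this extends
by density to $g\in L^p_\loc$. The case $b^n\equiv b$ gives continuity. Uniform
convergence then follows from the compactness of $\{0\le s\le t\le T\}$.

(d) Uniqueness for $x\in G_s$ is immediate from Propositions \ref{P:backward}(b) and
\ref{P:invert}. For the rest, set
\[
  E_n(x)=\int_s^T\big|b^n(t,X^n_{t,s}(x))-b(t,X_{t,s}(x))\big|\,dt.
\]
By (b),
\[
  \int_{B_R}E_n\le L^d\norm{b^n-b}_{R'}
  +\int_s^T\norm{b(t,X^n_{t,s})-b(t,X_{t,s})}_{L^1(B_R)}dt.
\]
The last integrand tends to $0$ for each $t$ by (c), and is bounded by a multiple
of $C_0(t)$. Thus $E_n\to0$ in $L^1(B_R)$. Since the $E_n$ are uniformly bounded on
$B_R$, the same is true in $L^p(B_R)$.

First take for $b^n$ the mollifications $b^{1/n}$, whose flows solve their integral
equations. Along a subsequence, $E_n\to0$ a.e., and together with (a) this gives
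\eqref{ODE} for a.e.\ $x$ and all $t\in[s,T]$. So \eqref{ODE} holds for every field in
$\BB$. For a general sequence $b^n\to b$, it follows that, for a.e.\ $x$, $E_n(x)$ is the
$L^1([s,T])$ norm of $\del_t(X^n_{t,s}(x)-X_{t,s}(x))$. The two curves agree at
$t=s$, which proves the convergence.

(e) If an invertible matrix $A$ has operator norm at most $L$, then
$|\det A|\,|A^{-1}|\le L^{d-1}$, since the left-hand side is a product of $d-1$
singular values. For smooth $g$, the substitution $x=Y^\eps_{s,t}(y)$ therefore gives
\[
  \int_{B_R}|\nabla(g\circ X^\eps_{t,s})|\,dx
  \le\int_{B_{R'-1}}|\nabla g|\,\big|(\nabla Y^\eps_{s,t})^{-1}\big|
  \det\nabla Y^\eps_{s,t}\,dy\le L^{d-1}\int_{B_{R'-1}}|\nabla g|.
\]
We let $\eps\to0$ using (c), and then pass to $g\in BV_\loc$ by mollification using
(b). In both steps, the total variation is lower semicontinuous.
\end{proof}

\begin{remark}
Filippov's original definition discards null sets before taking the convex hull.
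The resulting set still contains $b(t,y)$ at every Lebesgue point $y$ of
$b(t,\cdot)$. By (b) and Fubini's theorem, almost every curve $X_{\cdot,s}(x)$ is at
such a point for a.e.\ $t$. So (d) holds for that notion of solution as well.
\end{remark}

\begin{remark}
For $b(x)=\sgn x$, we have $Y_{s,t}(y)=\sgn y\,(|y|-(t-s))_+$. If $s<T$, then
$G_s=\RR\setminus\{0\}$, and $X_{t,s}(x)=x+(t-s)\sgn x$ on this set.
\end{remark}

\section{The equations in the expansive regime}\label{sec:PDE}

For $h\in L^1_\loc$, let $P_{t,s}h$ be the image of the measure $h\,dx$ under
$X_{t,s}$. That is, for bounded Borel functions $g$ with bounded support,
\begin{equation}\label{dual}
  \int g\;P_{t,s}h=\int(g\circ X_{t,s})\,h.
\end{equation}
By the flow property, $P_{t,r}=P_{t,s}P_{s,r}$. We will use the following textbook
fact \cite[Section 8.2.4]{E}: if uniformly Lipschitz maps of $\RR^d$ converge locally
uniformly, then their Jacobian determinants converge in the sense of distributions
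to that of the limit.

\begin{lemma}\label{L:J}
Let $J_{s,t}=\det\nabla Y_{s,t}$. Then $0\le J_{s,t}\le L_{s,t}^d$ and
$P_{t,s}h=(h\circ Y_{s,t})J_{s,t}$. In particular, $|P_{t,s}h|=P_{t,s}|h|$, and
$P_{t,s}$ is an isometry of $L^1(\RR^d)$ into itself.
\end{lemma}

\begin{proof}
By Theorem \ref{T:flow}(b), $P_{t,s}1$ is a function with values in $[0,L_{s,t}^d]$.
Taking $h$ Borel and writing $h=h\circ Y_{s,t}\circ X_{t,s}$ in \eqref{dual}, we find
that $P_{t,s}h=(h\circ Y_{s,t})P_{t,s}1$. To identify $P_{t,s}1$, let $\eps\to0$ in
\[
  \int g\circ X^\eps_{t,s}=\int g\,\det\nabla Y^\eps_{s,t},\qquad g\in C^\oo_c.\qedhere
\]
\end{proof}

\subsection{The conservative equation}

By a \emph{solution} of \eqref{CE} we mean a distributional solution that is weakly
continuous from $[0,T]$ into $L^1_\loc$. Such a function is bounded in $L^1(B_R)$,
uniformly in time, for each $R$. The equation is equivalent to the identity
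\begin{equation}\label{weak}
  \int\psi(t)f(t)-\int\psi(0)f_0=\int_0^t\!\!\int(\del_r\psi+b\cdot\nabla\psi)\,f\,dx\,dr
\end{equation}
for all $t\in[0,T]$ and $\psi\in C^1_c([0,T]\times\RR^d)$.

\begin{theorem}\label{T:CE}
Let $1\le p\le\oo$ and $f_0\in L^p_\loc$, and define
\begin{equation}\label{good}
  f(t)=P_{t,0}f_0=(f_0\circ Y_{0,t})\,J_{0,t}.
\end{equation}
Then $f$ is a solution of \eqref{CE}, $f\in C([0,T],L^p_\loc)$ (for the weak-$\star$
topology if $p=\oo$), and
\begin{equation}\label{Lp}
  \norm{f(t)}_{L^p(B_R)}\le L^{d/p'}\norm{f_0}_{L^p(B_{R'})}.
\end{equation}
If $b^n\to b$, then $\int g\,f^n(t)\to\int g\,f(t)$, uniformly in $t$, for every
$g\in L^{p'}$ with bounded support.
\end{theorem}

\begin{proof}
For $p<\oo$, Lemma \ref{L:J} gives $|f(t)|^p=J_{0,t}^{p-1}P_{t,0}(|f_0|^p)$. Integrating
over $B_R$ and using \eqref{rightinv} yields \eqref{Lp}, and the case $p=\oo$ follows
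by letting $p\to\oo$. To obtain \eqref{weak}, apply the chain rule to
$r\mapsto\psi(r,X_{r,0}(x))$, multiply by $f_0(x)$, and integrate.

We turn to continuity in time. If $0\le h\in C_c$, then $P_{t,s}h$ and $h$ have the
same integral, so that
\[
  \norm{P_{t,s}h-h}_{L^1}=2\int(P_{t,s}h-h)_+
  \le2\norm{L_{s,t}^d\,h\circ Y_{s,t}-h}_{L^1}\to0\quad\text{as }t-s\to0.
\]
By linearity and density, $P_{t,s}h\to h$ in $L^1$ for every $h\in L^1$. Now let
$f_0\in C_c$. Since $P_{t,s}$ is an isometry that maps $f(s)$ to $f(t)$,
\[
  \norm{f(t)-f(s)}_{L^1}=\norm{P_{t,s}f(s)-f(s)}_{L^1}=\norm{P_{t,s}f(t)-f(t)}_{L^1}.
\]
The second expression gives right continuity, and the third gives left continuity.
As $f$ is bounded, it is continuous in $L^p$ for all $p<\oo$. General $f_0$ are handled
by density and \eqref{Lp}. When $p=\oo$, continuity in $L^1_\loc$ and \eqref{Lp} give
weak-$\star$ continuity.

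Finally,
\[
  \int g\,(f^n(t)-f(t))=\int(g\circ X^n_{t,0}-g\circ X_{t,0})\,f_0,
\]
and the last integrand is supported in a fixed ball. If $p>1$, the convergence
follows from Theorem \ref{T:flow}(c) with exponent $p'$. If $p=1$, then \eqref{Lp}
allows us to replace $f_0$ by a bounded function, which reduces the claim to the case
$p=\oo$.
\end{proof}

The function \eqref{good} is the reversible solution of \cite{BJM}, called the good
solution in \cite{LS}.

\subsection{The nonconservative equation}

The product $b\cdot\nabla u$ is not defined for $u\in L^p_\loc$. Following
\cite{BJM,LS}, we call $u$ a \emph{duality solution} of \eqref{TE} if
\begin{equation}\label{duality}
  \int u(t)\,h=\int u_T\,P_{T,t}h
\end{equation}
for every $t\in[0,T]$ and every bounded $h$ with bounded support.

\begin{theorem}\label{T:TE}
Let $1\le p\le\oo$ and $u_T\in L^p_\loc$. Then \eqref{TE} has a unique duality
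solution, given by
\[
  u(t)=u_T\circ X_{T,t}.
\]
The map $u_T\mapsto u$ is linear and order-preserving, and \eqref{duality} holds for all
$h\in L^1_\loc$ such that $u(t)h$ is integrable. Moreover:
\begin{enumerate}[(a)]
\item $u\in C([0,T],L^p_\loc)$, and $u^n\to u$ in this space whenever $b^n\to b$. The
topology of $L^p_\loc$ is the strong one if $p<\oo$, and the weak-$\star$ one if $p=\oo$.
\item $\norm{u(t)}_{L^p(B_R)}\le L^{d/p}\norm{u_T}_{L^p(B_{R'})}$ and, if
$u_T\in BV_\loc$, $|\nabla u(t)|(B_R)\le L^{d-1}|\nabla u_T|(B_{R'})$.
\item If $\beta:\RR\to\RR$ is Borel and $\beta(u_T)\in L^1_\loc$, then $\beta(u)$ is the
duality solution with terminal value $\beta(u_T)$.
\item If $u_T$ is continuous a.e., then, for every $t$, $u$ is continuous at $(t,x)$ for
a.e.\ $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $|P_{T,t}h|=P_{T,t}|h|$, the identity \eqref{dual} extends to all $g$ for which
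either side converges absolutely. So \eqref{duality} says exactly that
$u(t)=u_T\circ X_{T,t}$. This proves the first assertions and (c). Part (b) is Theorem
\ref{T:flow}(b) and (e). Part (a) is Theorem \ref{T:flow}(c), which for $p=\oo$ we use
with exponent $1$, together with the $L^\oo$ bound. For (d), $u$ is continuous at $(t,x)$
whenever $x\in G_t$ and $u_T$ is continuous at $X_{T,t}(x)$. By Theorem \ref{T:flow}(b),
this is the case for a.e.\ $x$.
\end{proof}

\begin{remark}
When $b^n$ is Lipschitz in $x$, the functions $f^n$ and $u^n$ are the usual solutions
given by characteristics. Thus $f$ and $u$ are the limits of every such regularization.
For data in $L^p(\RR^d)$ with $p<\oo$, the conclusions of both theorems hold globally:
let $R\to\oo$ in the bounds, and approximate by compactly supported data.
\end{remark}

\subsection{Characterization of the stable solution}

\begin{theorem}\label{T:unique}
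Every nonnegative solution of \eqref{CE} is given by \eqref{good}. A signed solution $f$
is given by \eqref{good} if and only if $|f|$ is also a solution, with initial value
$|f_0|$.
\end{theorem}

\begin{proof}
Let $f$ be any solution, let $g\in C^1_c$, and set $\psi(r,y)=g(Y^\eps_{0,r}(y))$. The
support of $\psi$ is bounded uniformly in $\eps$, the functions $\psi$ and $\nabla\psi$ are
continuous, and
\[
  |\nabla\psi|\le L\norm{\nabla g}_\oo,\qquad
  \del_r\psi=-b^\eps\cdot\nabla\psi\in L^1([0,T],C_0(\RR^d)).
\]
Here $C_0(\RR^d)$ is the space of continuous functions vanishing at infinity.
Mollification in time therefore shows that $\psi$ may be used in \eqref{weak}, and
\[
  \int(g\circ Y^\eps_{0,t})\,f(t)-\int g\,f_0
  =\int_0^t\!\!\int(b-b^\eps)\cdot\nabla\psi\;f\,dy\,dr.
\]
The right-hand side tends to $0$ with $\eps$, by dominated convergence. Hence, as
measures,
\begin{equation}\label{pushback}
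  (Y_{0,t})_\#f(t)=f_0.
\end{equation}

Now assume that $f\ge0$. Since $\RR^d\setminus G_0$ is a null set, \eqref{pushback} shows
that $f(t)$ is concentrated on $Y_{0,t}^{-1}(G_0)$. On this set,
$X_{t,0}\circ Y_{0,t}=\Id$ by Proposition \ref{P:invert}. Pushing \eqref{pushback} forward
by $X_{t,0}$, which is continuous on $G_0$, gives $f(t)=P_{t,0}f_0$.

If $f$ and $|f|$ are both solutions, we apply this to the nonnegative solutions
$\frac12(|f|\pm f)$ and subtract. The converse follows from $|P_{t,0}f_0|=P_{t,0}|f_0|$.
\end{proof}

\subsection{Some remarks on noise and on two related statements}\label{ss:remarks}

\subsubsection{Additive noise}

Let $M:[0,T]\to\RR^d$ be continuous. The field $b(t,x+M_t)$ satisfies \eqref{H} with $C_0$
replaced by $(1+\norm{M}_\oo)C_0$, and this translation preserves the convergence
$b^n\to b$. Subtracting $M$ turns
\[
  \gamma(t)=x+\int_s^tb(r,\gamma(r))\,dr+M_t-M_s
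\]
into the ODE for the translated field. Thus the existence, uniqueness, and stability
statements of Theorem \ref{T:flow} hold for every path $M$. For
$M_t=\int_0^t\sigma_r\,dW_r$, with $W$ a Brownian motion and $\sigma\in L^2([0,T])$, this
gives \cite[Theorem 4.13]{LS}.

\subsubsection{The convergence in Theorem \ref{T:CE} need not be strong}

Take $d=1$, $f_0=1$, and $b^n(x)=n^{-1}\sin(nx)$. These Lipschitz fields satisfy \eqref{H}
with $C_0=C_1=1$, and $b^n\to0$. By scaling, $f^n(t,y)=f^1(t,ny)$. The function
$f^1(t,\cdot)$ is continuous and $2\pi$-periodic, with $f^1(t,0)=e^{-t}$ and
$f^1(t,\pi)=e^t$. So $f^n(t)$ does not converge strongly for any $t>0$. The strong
convergence asserted for $d=1$ in \cite[Theorem 4.2]{LS} therefore requires a restriction
on the approximations.

\subsubsection{Essential $\sup$-convolutions}

The proof in \cite{LS} that nonnegative solutions are unique passes through
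\cite[Theorem 4.10]{LS}. That statement asserts in particular that, for a bounded and
a.e.\ continuous duality solution $u$, the function
\[
  u^\delta(t,x)=\esssup_y\left\{u(t,y)-\frac{|x-y|^2}{2\delta}\right\}
\]
satisfies $\del_tu^\delta+b\cdot\nabla u^\delta\le r^\delta$ for some
$r^\delta\in L^1_\loc$. Take $b(x)=\sgn x$, $T=2$, and $u_T=\ind_{[-1,1]}$. Then
$u(t,x)=\ind_{\{|x|\le t-1\}}$ a.e., so $u^\delta=0$ for $t<1$, while
$u^\delta(t,x)\to(1-x^2/(2\delta))_+$ as $t\downarrow1$. Hence $\del_tu^\delta$ has a
positive singular part on $\{t=1\}$. Since $b\cdot\nabla u^\delta$ is bounded, no such
$r^\delta$ exists. The uniqueness theorem itself is unaffected, as Theorem \ref{T:unique}
shows.

\begin{thebibliography}{99}

\bibitem{A} L.~Ambrosio.
Transport equation and Cauchy problem for $BV$ vector fields.
\emph{Invent. Math.} 158 (2004), 227--260.

\bibitem{ABRV} L.~Ambrosio, S.~Bianchini, F.~Renzi, and F.~Vitillaro.
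Non-branching properties of Regular Lagrangian Flows and well posedness of the
continuity equation in the class of nonnegative solutions.
arXiv:2610.17129 (2026).

\bibitem{BG} S.~Bianchini and M.~Gloyer.
An estimate on the flow generated by monotone operators.
\emph{Comm. Partial Differential Equations} 36 (2011), 777--796.

\bibitem{BJM} F.~Bouchut, F.~James, and S.~Mancini.
Uniqueness and weak stability for multi-dimensional transport equations with
one-sided Lipschitz coefficient.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 4 (2005), 1--25.

\bibitem{CS} P.~Cardaliaguet and P.~E.~Souganidis.
On first order mean field game systems with a common noise.
\emph{Ann. Appl. Probab.} 32 (2022), 2289--2326.

\bibitem{CHM} M.~Cs\"ornyei, S.~Hencl, and J.~Mal\'y.
Homeomorphisms in the Sobolev space $W^{1,n-1}$.
\emph{J. Reine Angew. Math.} 644 (2010), 221--235.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions.
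Ordinary differential equations, transport theory and Sobolev spaces.
\emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{E} L.~C.~Evans.
\emph{Partial Differential Equations}, second edition.
American Mathematical Society, 2010.

\bibitem{F} A.~F.~Filippov.
Differential equations with discontinuous right-hand side.
\emph{Mat. Sb. (N.S.)} 51(93) (1960), 99--128.

\bibitem{HKO} S.~Hencl, P.~Koskela, and J.~Onninen.
Homeomorphisms of bounded variation.
\emph{Arch. Ration. Mech. Anal.} 186 (2007), 351--360.

\bibitem{LS} P.-L.~Lions and B.~Seeger.
Transport equations and flows with one-sided Lipschitz velocity fields.
arXiv:2306.13288 (June 2023).

\end{thebibliography}

\end{document}
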